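\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ord}{\operatorname{ord}}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill\rule{2mm}{2mm}\medskip}

\begin{document}

\title{Acyclic Matrices with Superlinearly Many\\ Distinct Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q(T)$ be the minimum number of distinct eigenvalues of a real symmetric matrix whose graph is the tree $T$, and let $d(T)$ be the diameter of $T$. Kim and Shader found an infinite family of trees with $q(T)\geq \frac98 d(T)+\frac12$. It is shown that $\frac98$ can be replaced by any constant: there are trees of maximum degree $3$, one of each large diameter, for which $q(T)/d(T)$ tends to infinity. The main tool is a theorem on linear relations among rational functions most of whose zeros and poles lie in a given set. It is also shown that every tree satisfies $q(T)<2(\lceil d(T)/2\rceil+1)!$.
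\end{abstract}

\section{Introduction}
The subject of this paper is the number of distinct eigenvalues that a tree of given diameter can force on a symmetric matrix. We first fix some notation and terminology.

The \emph{graph} of a real symmetric matrix $A=[a_{uv}]$ has an edge $uv$ exactly when $u\ne v$ and $a_{uv}\neq0$. We write $S(G)$ for the set of real symmetric matrices with graph $G$, and $q(G)$ for the least number of distinct eigenvalues of a matrix in $S(G)$. If $U$ is an induced subgraph of $G$, then $A[U]$ is the corresponding principal submatrix. The \emph{diameter} $d(T)$ of a tree $T$ is the number of edges in a longest path. The \emph{height} of a rooted tree is the largest distance from the root to a vertex. Set
$$
f(d)=\sup\{q(T)~|~T \mbox{ is a tree and } d(T)=d\}.
$$

Leal-Duarte and Johnson \cite{LDJ} proved that $q(T)\geq d(T)+1$. Equality holds when $d(T)\leq5$ \cite{JS}, and for infinite families of each larger diameter \cite{ABHOST}. Barioli and Fallat \cite{BF} found a tree with $d(T)=6$ and $q(T)=8$, and in fact $f(6)=8$ \cite{AHS,JS}. Kim and Shader \cite{KS} used the Smith Normal Form to prove that their $(3,\ell)$-whirls $W$ satisfy $q(W)\geq\frac98d(W)+\frac12$. We know of no better asymptotic lower bound on $f(d)$. In the other direction, $f(d)$ is finite \cite{JS}; the authors of \cite{AACFMN} attribute this to Shader, who described $f(d)$ as possibly ``super-super-exponential''.

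In this paper we prove that $f$ has no linear upper bound, and that it grows at most factorially:
$$
\lim_{d\to\infty}\frac{f(d)}{d}=\infty
\qquad\mbox{and}\qquad
f(d)<2\left(\lceil d/2\rceil+1\right)!.
$$
The proof of the first statement uses a compactness argument and gives no explicit rate. The order of growth of $f$ remains open; in particular, we do not decide whether $f$ is bounded by a polynomial.

In Section 2 we attach a rational function to each vertex of a rooted tree, and relate its poles to the eigenvalues. When there are few eigenvalues, some branch vertices yield linear relations among rational functions whose zeros and poles are nearly all eigenvalues. In Section 3 we show that, up to factors of small degree, such relations have only polynomially many solutions. The method extends the ``hidden derivative'' interpolation introduced by Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ} for Reed--Solomon codes. Section 4 contains two lemmas on rational functions of small degree. In Section 5 we construct trees that need more than polynomially many solutions, and deduce the lower bound. In Section 6 we prove the upper bound.

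\section{Branch Functions and Eigenvalues}
The \emph{degree} of a rational function in $\R(x)$ is the larger of the degrees of its numerator and denominator in lowest terms, and $\deg 0=0$. Equivalently, it is the number of poles on the Riemann sphere, counted with multiplicity.

Let $T$ be a rooted tree. We say that a graph $G$ \emph{carries} $T$ if $G$ is obtained by identifying the root of $T$ with a vertex of another graph, possibly a single vertex. Let $A\in S(G)$. For a vertex $v$ of $T$, let $T(v)$ be the subtree formed by $v$ and its descendants. The \emph{branch function} $g_v$ is the $(v,v)$-entry of $(xI-A[T(v)])^{-1}$, and $M_v$ denotes its set of poles.

By the spectral theorem, $M_v$ consists of the eigenvalues of $A[T(v)]$ having an eigenvector that is nonzero at $v$. These poles are simple, and their residues are positive with sum $1$. In particular $\deg g_v=|M_v|$. Taking a Schur complement gives
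\begin{equation}\label{rec}
\frac1{g_v}=x-a_{vv}-\sum_c a_{vc}^2\,g_c,
\qquad
\det(xI-A[T(v)])=\frac1{g_v}\prod_c\det(xI-A[T(c)]),
\end{equation}
where $c$ runs over the children of $v$. The following facts are standard.

\begin{lemma}\label{basic}
Let $G$ carry $T$, let $A\in S(G)$, and let $\Lambda$ be the set of eigenvalues of $A$. Then the following hold for each vertex $v$ of $T$:
\begin{itemize}
\item[\rm(a)] the finite zeros of $g_v$ are simple and form the set $\bigcup_cM_c$, and $|M_v|=1+|\bigcup_cM_c|$;
\item[\rm(b)] if $c$ and $c'$ are distinct children of $v$, then $M_c\cap M_{c'}\subseteq\Lambda$;
\item[\rm(c)] $|M_v|\leq|\Lambda|$.
\end{itemize}
\end{lemma}

\begin{pf}
{\bf (a)} The residues of the $g_c$ are positive, so no poles cancel in (\ref{rec}). Thus $1/g_v$ has simple poles at $\infty$ and at the points of $\bigcup_cM_c$, and no others.

\noindent
{\bf (b)} Let $\lambda\in M_c\cap M_{c'}$. Choose $\lambda$-eigenvectors $y$ of $A[T(c)]$ and $y'$ of $A[T(c')]$ with $a_{vc}y_c=1$ and $a_{vc'}y'_{c'}=-1$. The vector formed by $y$, $y'$ and zeros elsewhere is a $\lambda$-eigenvector of $A$.

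\noindent
{\bf (c)} By (a) we may assume that $v$ is the root. Let $g$ be the $(v,v)$-entry of $(xI-A)^{-1}$. Then $1/g=1/g_v-b^T(xI-A')^{-1}b$ for a vector $b$, where $A'$ is the principal submatrix on the vertices outside $T$. Again no poles cancel, so $\deg g_v\leq\deg g\leq|\Lambda|$.
\end{pf}

\section{Rational Functions with Most Zeros and Poles in a Given Set}
Let $C\geq1$ be a constant. Suppose that for each $h$ in an infinite set of positive integers we are given a nonempty finite set $X_h$ and a set $\Lambda_h\subseteq\R$ with $|\Lambda_h|\leq Ch$. Let $\Omega$ be the disjoint union of the $X_h$; we regard $h$ as a function on $\Omega$.

Call $Y\subseteq\Omega$ \emph{sparse} if $|Y\cap X_h|/|X_h|\to0$. A finite union of sparse sets is sparse and $\Omega$ is not, so there is an ultrafilter $\cU$ on $\Omega$ containing no sparse set. Fix one. Note that $h\to\infty$ along $\cU$.

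Let $\LL$ be the set of functions $u:\Omega\to\R(x)$ with $\deg u=O(h)$, two functions being identified if they agree on a set in $\cU$. Pointwise statements about elements of $\LL$ are understood to hold on a set in $\cU$. Then $\LL$ is a field with the derivation $\partial=d/dx$. Put
$$
\|u\|=\lim_{\cU}\frac{\deg u}{h}.
$$
Both $\|u+u'\|$ and $\|uu'\|$ are at most $\|u\|+\|u'\|$, and $\|u^B\|=|B|\,\|u\|$ for $u\ne0$ and integers $B$. We use two subfields of $\LL$:
\begin{itemize}
\item $\Sm$, the field of \emph{small} elements, those with $\|u\|=0$;
\item $\K$, the field of elements that depend only on $h$.
\end{itemize}
The field $\K$ is closed under $\partial$, and is the field of quotients of its subring $\cR$ of polynomial-valued elements. An element $u$ is \emph{differentially algebraic} if $u,\partial u,\partial^2u,\ldots$ are algebraically dependent over $\K$.

A \emph{$\Lambda$-unit} is an element $c\hat u$ of $\LL$, where $c$ is small and nonzero and
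$$
\hat u=\prod_{\lambda\in\Lambda_h}(x-\lambda)^{\varepsilon_\lambda},\qquad \varepsilon_\lambda\in\{-1,0,1\}.
$$
The exponents may depend on the point of $\Omega$.

We will show that $\Lambda$-units satisfying a linear relation are differentially algebraic. The argument of \cite{BCPZZ} produces one differential equation for one unknown polynomial. Here there are several unknown functions, so we must be able to produce a new equation in the presence of arbitrary earlier ones. As in \cite{BCPZZ}, and in Demailly's work on jet differentials \cite{D}, the gain comes from the divergence of the harmonic series.

Let $r,m,\kappa$ be positive integers, and set
$$
W=(rm+1)\kappa,\qquad L_m=1+\frac12+\cdots+\frac1m,\qquad B=\lfloor\kappa L_m\rfloor.
$$
For an $r$ by $m$ array $\nu=[\nu_{ij}]$ of nonnegative integers, put
$$
w(\nu)=\sum_{i,j}j\nu_{ij},\qquad \nu_i=\sum_j\nu_{ij},\qquad |\nu|=\sum_i\nu_i.
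$$
Let $\cN$ be the set of arrays with $w(\nu)\leq W$, and for $\nu\in\cN$ put
$$
\delta(\nu)=W-w(\nu)+\sum_{i=1}^r|\nu_i-B|.
$$

\begin{lemma}\label{moments}
For positive integers $r$ and $b$ there is a constant $C_0$ such that, for every $m$ and all $\kappa$ sufficiently large in terms of $r,b,m$,
$$
\sum_{\nu\in\cN}\left(\delta(\nu)/\kappa\right)^b\leq C_0|\cN|.
$$
\end{lemma}

\begin{pf}
Choose $\nu$ uniformly from $\cN$, and let $\kappa\to\infty$. The vector with coordinates $(W-w(\nu))/\kappa$ and $j\nu_{ij}/\kappa$ converges in distribution to a uniform point of the simplex of nonnegative vectors with sum $rm+1$. Such a point can be written $(E_0,E_{ij})/\bar E$, where the $E$'s are $rm+1$ independent exponential variables of mean $1$ and $\bar E$ is their average. Moreover, the point is independent of $\bar E$. Hence the mean of $(\delta(\nu)/\kappa)^b$ tends to $\mathbf E(Z/\bar E)^b$, where
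$$
Z=E_0+\sum_{i=1}^r|Z_i|,\qquad Z_i=\sum_{j=1}^m\frac{E_{ij}}j-L_m\bar E.
$$
By independence and Jensen's inequality,
$$
\mathbf EZ^b=\mathbf E(Z/\bar E)^b\cdot\mathbf E\bar E^b\geq\mathbf E(Z/\bar E)^b.
$$

Each $Z_i$ is a linear combination of the independent variables $E-1$. Its coefficient vector has Euclidean length at most $2+L_m/\sqrt{rm+1}\leq4$. Since $\mathbf E\exp(\gamma(E-1))\leq\exp(\gamma^2)$ for $|\gamma|\leq1/2$, we get $\mathbf E\exp(\pm Z_i/8)\leq\exp(1/4)$. Thus $\mathbf EZ^b$ is bounded independently of $m$.
\end{pf}

\begin{theorem}\label{unit}
Let $u_1,\ldots,u_s$ be $\Lambda$-units that are linearly independent over $\Sm$ and satisfy $u_1+\cdots+u_s=1$. Then each $u_l$ is differentially algebraic.
\end{theorem}

\begin{pf}
Assuming otherwise, we find an element $\rho\notin\Sm$, and then a nonzero $Q$ such that $\|Q\|$ and $\|\rho^{-B}Q\|$ are both much smaller than $B$.

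\medskip\noindent
{\bf Step 1: two systems of variables.}
Let $F_n$ be the field generated over $\K$ by all $\partial^ju_l$ with $j\leq n$. For $n\geq1$, choose a set $\mathcal I$ such that the $\partial^nu_i$ $(i\in\mathcal I)$ form a transcendence basis of $F_n$ over $F_{n-1}$. Differentiate the minimal polynomial of $\partial^nu_l$ over $F_{n-1}(\partial^nu_i:i\in\mathcal I)$. Since $\partial F_{n-1}\subseteq F_n$, this gives
$$
\partial^{n+1}u_l\in F_n+\sum_{i\in\mathcal I}F_n\,\partial^{n+1}u_i.
$$
So the transcendence degree of $F_n$ over $F_{n-1}$ is nonincreasing in $n$. Fix $n$ at which it takes its least value $r$. If $r=0$ we are done. Suppose $r\geq1$, renumber so that $\mathcal I=\{1,\ldots,r\}$, and write $F=F_n$.

For $j\geq1$ put $\theta_{lj}=\partial^{n+j-1}(\partial u_l/u_l)$, and for $i\leq r$ write $y_{ij}=\theta_{ij}$. Then $\theta_{lj}-\partial^{n+j}u_l/u_l\in F_{n+j-1}$. Consequently
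$$
\partial F\subseteq F+\sum_{i=1}^rFy_{i1},
\qquad
\theta_{l1}=\beta_l+\sum_{i=1}^r\rho_{li}y_{i1}\quad(\beta_l,\rho_{li}\in F).
$$
By differentiation, $F_{n+j}$ is generated over $F$ by the $y_{ij'}$ with $j'\leq j$. It has transcendence degree $rj$ over $F$, so the $y_{ij}$ are algebraically independent over $F$.

Differentiating $\sum u_l=1$ a total of $n+1$ times gives $\sum u_l\theta_{l1}\in F$. Hence $\sum_lu_l\rho_{l1}=0$. Since $\rho_{11}=1$ and the $u_l$ are independent over $\Sm$, there is an $l$ such that
$$
\rho=\rho_{l1}\notin\Sm.
$$
Fix this $l$. Put $z_{1j}=\theta_{lj}$, and $z_{ij}=y_{ij}$ for $2\leq i\leq r$. As $\rho\neq0$, the $z_{ij}$ generate the same fields $F_{n+j}$ as the $y_{ij}$. So they too are algebraically independent over $F$.

\medskip\noindent
{\bf Step 2: a filtration in $F$.}
Write $F=\K(t_1,\ldots,t_e)(\vartheta)$, where the $t_i$ are algebraically independent over $\K$ and the monic minimal polynomial of $\vartheta$, of degree $a_0$, has coefficients in $\cR[t]$. The monomials $t^\alpha\vartheta^a$ with $0\leq a<a_0$ are a basis of $\cR[t,\vartheta]$ over $\cR$. For a positive integer $c_0$, let $V_k$ be the set of sums
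$$
\sum_{|\alpha|+c_0a\leq k}c_{\alpha a}\,t^\alpha\vartheta^a,
\qquad c_{\alpha a}\in\cR,\quad \deg c_{\alpha a}\leq(k-|\alpha|-c_0a)h.
$$
Take $c_0$ so large that the minimal polynomial gives $\vartheta^{a_0}\in V_{c_0a_0}$. Then $V_kV_{k'}\subseteq V_{k+k'}$.

Every element of $F$ has a denominator in $\cR[t]$. So we can choose a positive integer $c_1$ and a nonzero $\Delta\in\cR[t]\cap V_{c_1}$ such that $\Delta^{-1}V_{c_1}$ contains $\beta_l$, the $\rho_{li}$, $1/\rho$, and the coefficients of $\partial t_1,\ldots,\partial t_e,\partial\vartheta$ as elements of $F+\sum Fy_{i1}$. Put $H_k=\Delta^{-k}V_{c_1k}$. Then $1\in H_k\subseteq H_{k+1}$, and by the product rule
\begin{equation}\label{filt}
H_kH_{k'}\subseteq H_{k+k'},\qquad
\partial H_k\subseteq H_{k+2}+\sum_iH_{k+2}\,y_{i1}.
\end{equation}

In the rest of the proof, implied constants may depend on $C$ and on the choices made so far, but not on $m$, $\kappa$, $k$ or $h$. For $k\geq1$ and a given $h$, an element of $H_k$ is described by $O(k^e)$ polynomials $c_{\alpha a}$ of degree $O(kh)$. The total number of their real coefficients lies between two positive constant multiples of $k^{e+1}h$. The inclusions $H_k\subseteq H_{k'}$, and multiplication by a fixed element of some $H_{k'}$, are described by finitely many elements of $\cR$. So for each $h$ they act linearly on these real coefficients.

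\medskip\noindent
{\bf Step 3: changing variables.}
Write $y^\nu=\prod y_{ij}^{\nu_{ij}}$, and similarly $z^\nu$. Repeated differentiation of $z_{11}=\beta_l+\sum\rho_{li}y_{i1}$, using (\ref{filt}), shows that $z_{1j}$ is a sum of terms $\varphi y^\nu$ with
$$
w(\nu)\leq j,\qquad \varphi\in H_{2(j-w(\nu)+|\nu|)},
$$
and that the coefficient of $y_{1j}$ is $\rho$. Define the additive function
$$
\Phi(\nu)=-2w(\nu)+\nu_1+2(\nu_2+\cdots+\nu_r),
$$
whose value at the monomial $y_{1j}$ is $1-2j$. Every other monomial $y^\nu$ in $z_{1j}$ has $w(\nu)<j$, or $|\nu|\geq2$, or $\nu_2+\cdots+\nu_r\geq1$. In each case
$$
\Phi(\nu)-(1-2j)\geq\tfrac12\,(j-w(\nu)+|\nu|)>0.
$$
So its coefficient in $z_{1j}/\rho$ lies in $H_{6(\Phi(\nu)-(1-2j))}$.

Now multiply these expansions. For $\mu,\nu\in\cN$ we have $\Phi(\nu)-\Phi(\mu)\leq2\delta(\mu)+2\delta(\nu)$. Therefore, for $\mu\in\cN$,
\begin{equation}\label{change}
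\rho^{-\mu_1}z^\mu=\sum_{\nu\in\cN}\varphi_{\mu\nu}\,y^\nu,
\qquad \varphi_{\mu\nu}\in H_{12\delta(\mu)+12\delta(\nu)}.
\end{equation}

\medskip\noindent
{\bf Step 4: a linear system.}
Let $m$ be arbitrary, and take $\kappa$ large enough for Lemma~\ref{moments} with $b=e+2$. Let $M$ be a large integer, to be chosen independently of $m$, and put $k=M\kappa$. Let $\cN_0$ be the set of $\nu\in\cN$ with $\delta(\nu)\leq k$, and let $\cN_1=\cN\setminus\cN_0$. By Lemma~\ref{moments},
\begin{equation}\label{tail}
\sum_{\nu\in\cN_1}\delta(\nu)^a\leq C_0M^{-e-2}k^a|\cN|\qquad(0\leq a\leq e+2).
\end{equation}
In particular, $|\cN_0|\geq|\cN|/2$ if $M$ is large. Consider
$$
Q=\sum_{\mu\in\cN_0}\varphi_\mu z^\mu
$$
with unknown $\varphi_\mu\in H_k$. Since $\rho^{\mu_1-B}\in H_k$ for $\mu\in\cN_0$, (\ref{change}) gives
$$
\rho^{-B}Q=\sum_{\nu\in\cN}\tilde\varphi_\nu y^\nu,\qquad \tilde\varphi_\nu\in H_{14k+12\delta(\nu)}.
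$$
We first require that
\begin{itemize}
\item[(i)] $\tilde\varphi_\nu=0$ for all $\nu\in\cN_1$.
\end{itemize}
For each $h$ this is $O(h\sum_{\cN_1}\delta(\nu)^{e+1})$ linear conditions. When they hold, each of $Q$ and $\rho^{-B}Q$ has the form
\begin{equation}\label{form}
\sum_{\mu\in\cN_0}\psi_\mu\xi^\mu,\qquad\psi_\mu\in H_{26k},
\end{equation}
with $\xi=z$ and $\xi=y$ respectively.

For $\lambda\in\Lambda_h$ and $\varepsilon\in\{-1,0,1\}^r$, substitute
\begin{equation}\label{shift}
\xi_{ij}=\zeta_{ij}+\varepsilon_i\,\partial^{n+j-1}(x-\lambda)^{-1}
\end{equation}
in (\ref{form}), and expand in the $\zeta_{ij}$. The coefficient of $\zeta^\nu$ is a real linear combination of the $\psi_\mu(x-\lambda)^{-o(\mu,\nu)}$, where
$$
o(\mu,\nu)=w(\mu)-w(\nu)+n(|\mu|-|\nu|)\leq n(k+\delta(\nu)).
$$
So this coefficient is $\Delta^{-26k}\sum c_{\alpha a}t^\alpha\vartheta^a$, where each of the $O(k^e)$ rational functions $c_{\alpha a}$ has a pole of order at most $n(k+\delta(\nu))$ at $\lambda$. We require that
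\begin{itemize}
\item[(ii)] for both expressions (\ref{form}), all $\lambda$, all $\varepsilon$ and all $\nu\in\cN_1$, these $c_{\alpha a}$ are regular at $\lambda$.
\end{itemize}
For each $h$ this is $O(hk^e\sum_{\cN_1}\delta(\nu))$ linear conditions.

By (\ref{tail}), the total number of conditions is $O(M^{-e-2}k^{e+1}h|\cN|)$. The number of real unknowns is at least a positive constant times $k^{e+1}h|\cN|$. So we can fix $M$, independently of $m$, such that the system has a nonzero solution for each $h$. These solutions define an element $Q$ of $\LL$. It is nonzero because the $t^\alpha\vartheta^az^\mu$ are linearly independent over $\K$.

\medskip\noindent
{\bf Step 5: counting poles.}
Evaluate at a point of $\Omega$. Let $\mathcal D$ be the sum of the polar divisors of $t_1,\ldots,t_e,\vartheta$ and $1/\Delta$ on the Riemann sphere; its degree is $O(h)$. Each function $\Delta^{-26k}t^\alpha\vartheta^a$ used above has polar divisor at most $O(k)\mathcal D$.

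Call a complex number \emph{exceptional} if it is a zero or pole of the small factor of one of the $\Lambda$-units $u_1,\ldots,u_s$. The number of exceptional points is $o(h)$ along $\cU$.

For each $i$ there is a $u\in\{u_1,\ldots,u_s\}$ such that $\xi_{ij}=\partial^{n+j-1}(\partial u/u)$ for all $j$. Hence $\xi_{ij}$ is regular at $\infty$, and its poles have order at most $n+j$ and lie at exceptional points or in $\Lambda_h$. If $\lambda\in\Lambda_h$ is not exceptional and $\varepsilon_i$ is the order of this $u$ at $\lambda$, then $\zeta_{ij}$ in (\ref{shift}) is regular at $\lambda$. Thus, beyond the contribution $O(k)\mathcal D$, the function (\ref{form}) has only the following poles:
\begin{itemize}
\item one of order $O(kh)$ at $\infty$;
\item one of order at most $2nk$ at each nonexceptional $\lambda\in\Lambda_h$, by (ii);
\item one of order at most $(n+1)W$ at each exceptional point.
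\end{itemize}
Divide by $h$ and take the limit along $\cU$. The exceptional points contribute nothing, so $\|Q\|$ and $\|\rho^{-B}Q\|$ are $O(k)=O(\kappa)$. Hence
$$
(L_m-1)\kappa\|\rho\|\leq B\|\rho\|\leq\|Q\|+\|\rho^{-B}Q\|=O(\kappa).
$$
Letting $m\to\infty$ gives $\|\rho\|=0$, contrary to the choice of $\rho$.
\end{pf}

Next we count solutions of a differential equation by their initial values, an idea used in list decoding by Kopparty \cite{K} and Jeronimo \cite{J}. The \emph{zero-pattern} of a list of polynomials at a point is the set of those that vanish there. By \cite{RBG}, a list of $N$ polynomials of degree at most $D$ in $e$ variables has at most $\binom{ND+e}{e}$ zero-patterns.

\begin{lemma}\label{count}
Let $u\in\LL$ be nonzero and differentially algebraic. Then there are an integer $D$ and a set $Y\in\cU$ such that, for each $h$, the pair formed by the set of zeros and the set of poles of $u$ in $\Lambda_h$ takes at most $h^D$ values on $Y\cap X_h$.
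\end{lemma}

\begin{pf}
Choose a nonzero polynomial $\Theta$ over $\cR$ with $\Theta(u,\partial u,\ldots,\partial^eu)=0$, first with $e$ minimal and then with minimal degree in its last variable. Let $\Theta_e$ be its partial derivative in that variable. By minimality, $\Theta_e(u,\ldots,\partial^eu)\neq0$. Choose $Y\in\cU$ on which both relations hold and $h\geq2$.

Fix $h$. As $X_h$ is finite, there is an $x_0\in\R$ at which $u$ is regular and $\Theta_e(u,\ldots,\partial^eu)$ is nonzero, for every point of $Y\cap X_h$. Let $\tau\in\R^{e+1}$ be the value of $(u,\ldots,\partial^eu)$ at $x_0$. Differentiating the equation $j$ times expresses $\partial^{e+j}u$ as a polynomial of degree $O(j)$ in $u,\ldots,\partial^eu$, with coefficients in $\R[x]$, divided by $\Theta_e^{2j-1}$. So the first $O(h)$ Taylor coefficients of $u$ at $x_0$ are polynomials in $\tau$ of degree $O(h)$, divided by a common nonzero factor.

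There are $O(h^2)$ choices for the degrees $a$ and $b$ of the numerator and denominator of $u$ in lowest terms. Given these, consider the condition
$$
P_1-uP_2\equiv0\pmod{(x-x_0)^{a+b+1}},\qquad\deg P_1\leq a,\quad\deg P_2\leq b.
$$
After multiplication by the denominator of $u$, the left side is a polynomial of degree at most $a+b$, and so it is zero. Hence the only solutions are the scalar multiples of the numerator and denominator of $u$.

The condition is a system of $a+b+1$ linear equations in $a+b+2$ unknowns, so its solutions are spanned by the vector of signed maximal minors. After clearing the common factor, these minors are polynomials in $\tau$ of degree $O(h^2)$. The zeros and poles of $u$ in $\Lambda_h$ are therefore determined by the zero-pattern at $\tau$ of the $2|\Lambda_h|$ polynomials $P_1(\lambda)$, $P_2(\lambda)$. In all there are $O(h^2\cdot h^{3(e+1)})$ possibilities.
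\end{pf}

\begin{corollary}\label{list}
Let $u_0,u_1,u_2$ be $\Lambda$-units, none of them small, with $u_0+u_1+u_2=1$. Then there are an integer $D$, a set $Y\in\cU$ and a factorization $u_0=c\phi$ such that $c$ is small and $\phi$ takes at most $h^D$ values on each $Y\cap X_h$.
\end{corollary}

\begin{pf}
If $u_0,u_1,u_2$ are linearly independent over $\Sm$, let $u=u_0$.

Otherwise their span has dimension at most $2$ and contains $1$. Since $u_0\notin\Sm$, the elements $u_1$ and $u_2$ do not both lie in $\Sm u_0$. Say $u_0$ and $u_1$ are independent. Then $1=c_0u_0+c_1u_1$ with $c_0,c_1\in\Sm$, and both coefficients are nonzero because $u_0,u_1\notin\Sm$. In this case let $u=c_0u_0$.

In either case $u$ is a $\Lambda$-unit, and it is differentially algebraic by Theorem~\ref{unit}. Let $\phi$ be the product of the $x-\lambda$ over the zeros of $u$ in $\Lambda_h$, divided by the same product over its poles. The orders of $\phi$ and $\hat u$ differ only at zeros and poles of the small factor of $u$, and by at most $2$. So $u_0/\phi$ is small. Now apply Lemma~\ref{count}.
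\end{pf}

\section{Agreement with Functions of Small Degree}
In this section we prove two lemmas about linear forms on the $\R(x)$-vector space $\R(x)^2$. The first rests on the Johnson bound, in the following form:
\begin{quote}
$(*)$ If subsets of an at most $n$-element set have size at least $\ell>0$ and pairwise intersections of size at most $\ell^2/(2n)$, then there are at most $2n/\ell$ of them.
\end{quote}
Indeed, shrink $N$ such sets to size $s=\lceil\ell\rceil$. The Cauchy--Schwarz inequality gives $N^2s^2/n\leq Ns+N^2s^2/(2n)$.

\begin{lemma}\label{forms}
Let $\Lambda\subseteq\R$ have at most $n$ elements, let $\phi_1,\phi_2\in\R(x)$, and let $0<\ell\leq n$ and $k\leq\ell^4/(384n^3)$. Then there is a set of at most $10n^2/\ell^2$ linear forms on $\R(x)^2$ with the following property. Suppose that $c_1,c_2,R\in\R(x)$ have degree at most $k$, that $(c_1,c_2)\neq(0,0)$, and that there are at least $\ell$ points of $\Lambda$ at which $c_1,c_2,\phi_1,\phi_2,R$ are finite and $R=c_1\phi_1+c_2\phi_2$. Then $R=L(c_1,c_2)$ for some form $L$ in the set.
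\end{lemma}

\begin{pf}
Discard the poles of $\phi_1$ and $\phi_2$ from $\Lambda$, and put $\mathbf v(\lambda)=(\phi_1(\lambda),\phi_2(\lambda),1)$. Clearing denominators in $(c_1,c_2,-R)$ gives a polynomial vector $\sigma$ of degree at most $3k$ such that $\sigma(\lambda)$ is orthogonal to $\mathbf v(\lambda)$ at $\ell$ or more points. Call these vectors $\sigma$ \emph{good}. Proportionality of polynomial vectors will mean proportionality over $\R(x)$.

Put $\theta=\ell^2/(4n)$. Call a polynomial vector $\pi$ of degree at most $6k$ \emph{rich} if $\pi(\lambda)$ is a nonzero multiple of $\mathbf v(\lambda)$ at $\theta$ or more points. The cross product of two nonproportional rich vectors has degree at most $12k\leq\theta^2/(2n)$, and vanishes at the points they share. By $(*)$ there are at most $2n/\theta=8n^2/\ell^2$ rich vectors up to proportionality. A rich vector has $\pi_3\neq0$, and if $\sigma\cdot\pi=0$ then $R=(c_1\pi_1+c_2\pi_2)/\pi_3$. Put these forms in our set.

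Suppose that nonproportional good vectors $\sigma$ and $\sigma'$ are both orthogonal to $\mathbf v$ at more than $2\theta$ points. Then $\sigma\times\sigma'$ vanishes at no more than $6k\leq\theta$ of these points, and is a nonzero multiple of $\mathbf v$ at the rest. So it is rich, and it is orthogonal to $\sigma$.

By $(*)$, the good vectors that are orthogonal to no rich vector therefore fall into at most $2n/\ell$ proportionality classes. For each class add one form $L$ with $R=L(c_1,c_2)$.
\end{pf}

For $u\in\R(x)$, let $\ord u$ denote the order of vanishing of $u$ at $\infty$, with $\ord0=\infty$.

\begin{lemma}\label{orders}
Let $L_1,\ldots,L_J$ be linear forms on $\R(x)^2$. As $c$ ranges over $\R(x)^2$, the vector $(\ord L_1(c),\ldots,\ord L_J(c))$ takes at most $J^2h^2$ values in $\{1,\ldots,h\}^J$.
\end{lemma}

\begin{pf}
Write $o_j=\ord L_j(c)$, and suppose that these are finite. If the forms are all proportional, then $o_1$ determines every $o_j$.

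Otherwise choose $i,i'$ to minimize $\ord\det(L_i,L_{i'})-o_i-o_{i'}$, and write $L_j=\alpha L_i+\beta L_{i'}$. By Cramer's rule and minimality, $\ord\alpha+o_i\geq o_j$ and $\ord\beta+o_{i'}\geq o_j$. The order of a sum is at least the smaller order of its terms, so
$$
o_j=\min(\ord\alpha+o_i,\ \ord\beta+o_{i'}).
$$
Thus $i,i',o_i,o_{i'}$ determine the vector.
\end{pf}

\section{Trees with $q(T)/d(T)$ Unbounded}
For an integer $h\geq3$, set
$$
N=\lceil\log h\rceil,\qquad P=\lceil\sqrt h\,\rceil,\qquad X_h=\{1,\ldots,P\}^N,
$$
$$
\eta_j=2^{-5^j},\qquad \ell_j=\lceil\eta_jh\rceil\qquad(j\geq1).
$$
For $p=(p_1,\ldots,p_N)\in X_h$, put $D_j=p_j+\cdots+p_N$. Given a rooted tree $T$, construct a rooted tree $\Gamma_p(T)$ as follows.
\begin{enumerate}
\item Take a complete binary tree of height $3$, the \emph{core}, with top vertex $v$. Identify its eight leaves with the roots of eight copies of $T$.
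\item Attach at $v$ a new path of length $D_1$, the \emph{spine}. Let $s_j$ be the vertex of the spine at distance $D_j$ from $v$.
\item For $j=1,\ldots,N$, attach at $s_j$ a pendant path on $\ell_j$ new vertices, the $j$th \emph{leg}. The root of $\Gamma_p(T)$ is $s_1$.
\end{enumerate}
Next take a rooted binary tree with $P^N$ leaves and height $\lceil N\log_2P\rceil$. Identify its leaves with the roots of the trees $\Gamma_p(T)$, one for each $p\in X_h$, and call the result $\Gamma(T)$. Finally, let $T^0$ be a path on $h$ vertices rooted at an end, and set
$$
T^{i+1}=\Gamma(T^i),\qquad T_h=T^N.
$$

Every vertex of $T_h$ has at most two children. Each application of $\Gamma$ increases the height by $O(NP)$. So $T_h$ has height $h+O(\sqrt h\log^2h)$, and $d(T_h)=(2+o(1))h$.

\begin{theorem}\label{main}
For every $C$ there is an $h_0$ such that $q(G)>Ch$ whenever $h\geq h_0$ and $G$ carries $T_h$. In particular,
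$$
\lim_{h\to\infty}\frac{q(T_h)}{d(T_h)}=\infty.
$$
\end{theorem}

\begin{pf}
Suppose not. Then there is a $C\geq1$ such that, for infinitely many $h$, some graph carrying $T_h$ has a matrix $A=A_h$ whose set $\Lambda_h$ of eigenvalues has at most $Ch$ elements. We use the notation of Section 3 for these sets $X_h$ and $\Lambda_h$.

Let $m_i$ be the minimum of $|M_u|$ over the roots $u$ of the copies of $T^i$ used in building $T_h$. By Lemma~\ref{basic},
$$
h=m_0\leq m_1\leq\cdots\leq m_N\leq Ch.
$$
So there is an $i$ with $m_{i+1}-m_i\leq K$, where $K=Ch/N=o(h)$. Write $m=m_i$, and fix a copy of $T^{i+1}$ that attains $m_{i+1}$. For each $p\in X_h$ it contains a copy of $\Gamma_p(T^i)$, in which
\begin{equation}\label{tight}
m\leq|M_u|\leq m+K\quad\mbox{for every vertex $u$ of the core or the spine.}
\end{equation}
From now on all vertices belong to this copy. The objects attached to them are thus functions of $h$ and $p$, that is, functions on $\Omega$.

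\medskip\noindent
{\bf The core gives few possibilities.}
Let $c$ and $c'$ be siblings in the core. By (\ref{tight}) and Lemma~\ref{basic}(a), $|M_c\cup M_{c'}|\leq m+K$, and so $|M_c\cap M_{c'}|\geq m-K$. By Lemma~\ref{basic}(b), at most $2K$ points of $M_c\cup M_{c'}$ lie outside $\Lambda_h$.

Hence if $u$ is a core vertex at distance $1$ or $2$ from $v$, then at most $2K$ poles and at most $2K$ finite zeros of $g_u$ lie outside $\Lambda_h$. All of its zeros and poles are simple. So $g_u$ is a $\Lambda$-unit, and $\|g_u\|\geq1$.

Let $u$ be a child of $v$, with children $c$ and $c'$. By (\ref{rec}),
$$
\frac1{(x-a_{uu})g_u}+\frac{a_{uc}^2g_c}{x-a_{uu}}+\frac{a_{uc'}^2g_{c'}}{x-a_{uu}}=1.
$$
Apply Corollary~\ref{list} to this relation for each of the two children $v_1,v_2$ of $v$. We obtain an integer $D\geq0$, a set $Y\in\cU$ and factorizations
$$
a_{vv_1}^2g_{v_1}=c_1\phi_1,\qquad a_{vv_2}^2g_{v_2}=c_2\phi_2,
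$$
where $c_1,c_2$ are small and nonzero, and $(\phi_1,\phi_2)$ takes at most $h^D$ values on each $Y\cap X_h$. Put $g_*=c_1\phi_1+c_2\phi_2$.

\medskip\noindent
{\bf Each leg forces agreement with $g_*$.}
Let $U_j$ be the subtree formed by the spine vertices at distance less than $D_j$ from $v$, together with the legs attached to them. It has $n_j=D_j+\sum_{j'>j}\ell_{j'}$ vertices. For fixed $j$ and large $h$, we have $n_j\leq3\eta_{j+1}h$. Put
$$
Z=Z^{(j)}=(xI-A[U_j])^{-1},\qquad R_j=1/Z_{vv}.
$$
Then $\deg R_j\leq n_j$.

Let $s$ be the child of $s_j$ on the spine. The branch function at the top of the $j$th leg has exactly $\ell_j$ poles. By (\ref{tight}) and Lemma~\ref{basic}(a), at most $K$ of them lie outside $M_s$. So $|M_s\cap\Lambda_h|\geq\ell_j-K$ by Lemma~\ref{basic}(b).

Eliminating the descendants of $v$ by a Schur complement shows that $g_s$ is the $(s,s)$-entry of $(xI-A[U_j]-g_*\mathbf e\mathbf e^T)^{-1}$, where $\mathbf e$ is the unit vector at $v$. By the Sherman--Morrison formula,
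$$
g_s=Z_{ss}+\frac{Z_{sv}^2}{1/g_*-Z_{vv}}.
$$
Let $\lambda\in M_s$ be neither an eigenvalue of $A[U_j]$ nor a zero of $Z_{vv}$. Then the denominator vanishes at $\lambda$, so $g_*(\lambda)=R_j(\lambda)$ and this value is finite. Since residues are positive, $g_{v_1}$ and $g_{v_2}$ are also finite at $\lambda$. So are $c_1,c_2,\phi_1,\phi_2$, unless $\lambda$ is a zero or pole of $c_1$ or $c_2$. Thus all five functions $c_1,c_2,\phi_1,\phi_2,R_j$ are finite and $R_j=c_1\phi_1+c_2\phi_2$ at no fewer than
\begin{equation}\label{agree}
\ell_j-K-2n_j-2\deg c_1-2\deg c_2
\end{equation}
points of $\Lambda_h$.

\medskip\noindent
{\bf The $R_j$ record the positions of the legs.}
The coefficient of $x^{-a-1}$ in the expansion of $Z^{(j)}_{vv}$ at $\infty$ is the sum of the weights of the closed walks of length $a$ at $v$ in $U_j$, loops being allowed. Let $j<N$. The unique shortest such walk that leaves $U_{j+1}$ goes along the spine to $s_{j+1}$ and back, and it has nonzero weight. Hence
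$$
\ord\left(Z^{(j)}_{vv}-Z^{(j+1)}_{vv}\right)=2D_{j+1}+1.
$$
Both $Z^{(j)}_{vv}$ and $Z^{(j+1)}_{vv}$ have order $1$, so
\begin{equation}\label{position}
\ord(R_{j+1}-R_j)=2D_{j+1}-1.
\end{equation}

\medskip\noindent
{\bf Counting.}
Fix $j_0$ with $\eta_{j_0}\leq1/(18432\,C^3)$, and put $J=2D+6$. Shrink $Y$, keeping it in $\cU$, so that on $Y$ the integer $h$ is large in terms of $C$, $j_0$ and $J$, and $c_1,c_2$ are nonzero of degree at most $\eta_{j_0+J+1}h$.

Let $j_0\leq j\leq j_0+J$, and recall that $\eta_{j+1}=\eta_j^5$. On $Y$, the quantity (\ref{agree}) is at least $\eta_jh/2$, and $c_1,c_2,R_j$ have degree at most
$$
3\eta_j^5h\leq\frac{(\eta_jh/2)^4}{384(Ch)^3}.
$$
By Lemma~\ref{forms}, $R_j=L_j(c_1,c_2)$ for a linear form $L_j$. Given $h,\phi_1,\phi_2$, the number of possibilities for $L_j$ is bounded independently of $h$. So the sequence $L_{j_0},\ldots,L_{j_0+J}$ can be chosen from $O(h^D)$ possibilities on $Y\cap X_h$.

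For each of these, apply Lemma~\ref{orders} to the $J$ forms $L_{j+1}-L_j$. The orders in (\ref{position}) lie between $1$ and $2NP\leq h$. It follows that $(D_{j_0+1},\ldots,D_{j_0+J})$ takes $O(h^{D+2})$ values on $Y\cap X_h$. This vector determines the $J-1$ coordinates $p_j=D_j-D_{j+1}$ with $j_0<j<j_0+J$. Therefore
$$
\frac{|Y\cap X_h|}{|X_h|}=O\left(h^{D+2}P^{-(J-1)}\right)=O(h^{-1/2}).
$$
So $Y$ is sparse, which contradicts $Y\in\cU$.
\end{pf}

\begin{corollary}
For every $C$ and every sufficiently large $d$, there is a tree $T$ of maximum degree $3$ with $d(T)=d$ and $q(T)>Cd$. Hence $f(d)/d\to\infty$.
\end{corollary}

\begin{pf}
Let $h=\lfloor d/3\rfloor$. For large $d$, the height $h'$ of $T_h$ is less than $d/2$. Attach a path of length $d-h'$ at the root. The resulting tree has diameter $d$ and maximum degree $3$, and it carries $T_h$. Apply Theorem~\ref{main} with $4C$ in place of $C$.
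\end{pf}

\section{An Upper Bound on $q(T)$}
In this section we construct matrices from the root down, distributing poles among the branches as in Leal Duarte's method \cite{LD}. The additional point is to make the function given to a branch depend on only two heights, so that one set of eigenvalues serves all trees of a given height.

\begin{theorem}
Every tree $T$ satisfies
$$
q(T)<2\left(\lceil d(T)/2\rceil+1\right)!.
$$
\end{theorem}

\begin{pf}
Define $E_j=j+1+\sum_{i=0}^{j-1}(i+1)E_i$. Then $E_0=1$ and $E_j=(j+1)E_{j-1}+1$, so
$$
E_j=(j+1)!\sum_{i=1}^{j+1}\frac1{i!}<2(j+1)!.
$$
Let $\mathcal G_j$ be the set of functions $\sum_{i=0}^j\alpha_i/(x-\lambda_i)$, where the $\lambda_i$ are distinct real numbers and the $\alpha_i$ are positive with sum $1$.

We claim that for each $g\in\mathcal G_j$ there is a set $\Lambda(g)$ of at most $E_j$ numbers with the following property: every rooted tree $T$ of height $j$ has a matrix in $S(T)$ whose branch function at the root is $g$ and whose eigenvalues lie in $\Lambda(g)$. The theorem follows by rooting $T$ at a central vertex.

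The claim is clear for $j=0$. Let $j\geq1$ and use induction. The function $g$ is decreasing between consecutive poles, and so has one zero between each two. Hence
$$
\frac1g=x-a-\sum_{k=0}^{j-1}\frac{b_k}{x-\beta_k}
$$
with distinct real $\beta_k$ and $b_k>0$. For $-1\leq i<j$, put
$$
F_i=\frac{i+1}j\sum_{k=0}^i\frac{b_k}{x-\beta_k}.
$$
If $-1\leq i'<i<j$, then $F_i-F_{i'}$ has exactly $i+1$ poles, all with positive residue. So $F_i-F_{i'}=w_{i,i'}\,g_{i,i'}$ with $w_{i,i'}>0$ and $g_{i,i'}\in\mathcal G_i$. Let $\Lambda(g)$ be the union of the set of poles of $g$ and all the sets $\Lambda(g_{i,i'})$. Then $|\Lambda(g)|\leq E_j$.

Now let $T$ have height $j$. Let $j-1=i_1>\cdots>i_s\geq0$ be the distinct heights of the subtrees at the children of the root, and put $i_{s+1}=-1$. Suppose that $n_k$ of these subtrees have height $i_k$. Give each of them the matrix provided for $g_{i_k,i_{k+1}}$, and give its edge to the root the entry $(w_{i_k,i_{k+1}}/n_k)^{1/2}$. Give the root the diagonal entry $a$.

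The sum in (\ref{rec}) telescopes to $F_{j-1}$, so the branch function at the root is $g$. By the determinant formula in (\ref{rec}), every eigenvalue is a pole of $g$ or an eigenvalue of the matrix of one of the subtrees. So every eigenvalue lies in $\Lambda(g)$.
\end{pf}

\end{document}
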